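\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\Co}{\mathcal{C}}

\title{Determinantal Ideals Are Exponentially Hard for\\ Read-Once Oblivious Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ideal generated by the $r\times r$ minors of an $n\times m$ matrix of variables, and ask how cheaply a read-once oblivious algebraic branching program (roABP) can compute one of its nonzero elements.
We prove that width $2^{\Omega(r/\log(2nm/r^2))}$ is necessary, in every variable order, over every field, and with no bound on the degree.
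In particular, the minimum width for the ideal of $n/2\times n/2$ minors of a square matrix is $2^{\Theta(n)}$.
To our knowledge, an exponential bound for unrestricted variable orders was previously known only for the multiples of a single determinant.
For programs that read the matrix column by column, we obtain the tight bound $2^{\Theta(r)}$ for all $n$ and $m$ through a connection to First-Fit graph coloring.
As an application, we show that a product of two thin matrices is a degree-two hitting set generator for roABPs of unknown order. For polynomial width, its seed length is optimal among degree-two generators up to logarithmic factors.
\end{abstract}

\section{Introduction}

Lower bounds for ideals of polynomials are a basic tool in algebraic complexity, with uses in identity testing, factorization, and proof complexity.
Such a bound asserts that \emph{every} nonzero member of an ideal is hard to compute.
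This is much stronger than hardness of the generators, since a combination of hard polynomials may be easy.
In this paper we consider the \emph{determinantal ideal} $I_r$, which is generated by the $r\times r$ minors of an $n\times m$ matrix of variables.
Grochow~\cite{G20} singled out the case $n=m=2r$ as a test case for the complexity of ideals with many generators.

A \emph{read-once oblivious algebraic branching program (roABP)} visits the variables one at a time, in an order of its choice, and multiplies together one matrix of univariate polynomials per variable.
Its \emph{width} is the largest dimension of these matrices.
The width needed for a single polynomial has been understood since the work of Nisan~\cite{N91}.

Much less is known about the width needed for an ideal.
Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW} proved an exponential bound for the multiples of the determinant, which is the case $n=m=r$.
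Their argument uses the fact that all elements of this ideal have a common factor, and this fails as soon as there are two minors.
Andrews and Forbes~\cite{AF} showed that every nonzero element of $I_r$ can be used to approximate a determinant of size $\Theta(r^{1/3})$.
However, their reduction replaces each variable by a linear combination of many variables, which destroys the read-once property.

Two questions remain.
Does Grochow's ideal require exponential width, however the variables are ordered?
And can a program benefit from a matrix that is far larger than the minors?
We show that the answer to the first question is yes.
For the second, we show that a larger matrix saves at most a constant factor in the exponent when it is read column by column, and at most a logarithmic factor in general.

\subsection{Our Contributions}

All of our results hold over every field and for polynomials of arbitrary degree.

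\myparagraph{Arbitrary orders}
Our main result (Theorem~\ref{thm:main}) is that an roABP for a nonzero element of $I_r$ has width $2^{\Omega(r/\log(2nm/r^2))}$.
For $n=m=2r$ the bound is $2^{r/12}$.
A single minor has width at most $4^r$ in every order, so the minimum width is $2^{\Theta(r)}$ whenever $n,m=O(r)$.
The proof rests on a gluing lemma, which combines two low-rank assignments to the two halves of a width-$w$ program at an additive cost of $\log w$ in the rank.
It also applies to Pfaffian ideals and to tree-shaped programs.

\myparagraph{Column orders}
If the program reads the cells of each column consecutively, its width is at least $2^{(r-8)/16}$, regardless of $n$ and $m$ (Theorem~\ref{thm:column}).
Here we turn the leading monomial of a suitably normalized polynomial into a graph.
Membership in $I_r$ gives this graph a First-Fit coloring with at least $r$ colors, while a narrow program forces its pathwidth to be small.

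\myparagraph{A quadratic generator}
Products of two matrices with inner dimension $O(\log w\log N)$ hit all width-$w$ roABPs on $N$ variables (Corollary~\ref{cor:gen}).
This generator has degree two and seed length $O(\sqrt N\log w\log N)$, whereas every generator of degree two needs seed length $\Omega(\sqrt N)$.
It does not give a faster identity test, since generators of higher degree achieve much shorter seeds.

\subsection{Related Work}

Draisma, Kahle and Wiersig~\cite{DKW} proved that every nonzero element of $I_r$ has at least $r!$ monomials.
Andrews and Forbes~\cite{AF} proved superpolynomial lower bounds against constant-depth circuits in characteristic zero, and noted that an argument of~\cite{FSTW} gives exponential bounds against several weak classes.
They also showed that the partial derivatives of a nonzero element span a space of dimension at least $\binom{2r}{r}$.
Neither sparsity nor this dimension bounds the width from below: both equal $2^N$ for $\prod_{i\le N}(1+x_i)$, which has width one.
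Low-rank matrices serve as generators in~\cite{AF,A22}, and Andrews~\cite{A25} constructs other generators of very low complexity.

Identity testing for roABPs has a large literature.
Quasipolynomial hitting sets were given by Forbes and Shpilka~\cite{FS} for a known order, by Forbes, Saptharishi and Shpilka~\cite{FSS} for multilinear programs of unknown order, and by Agrawal, Gurjar, Korwar and Saxena~\cite{AGKS} in general.
Polynomial-size hitting sets for the related model of noncommutative branching programs were found recently~\cite{B26}.
The closest of these works to ours is~\cite{FSS}, which builds on the rank concentration method of Agrawal, Saha and Saxena~\cite{ASS}.
We borrow from this line the plan of halving the program and paying logarithmically in the width at each level.
Our contribution to this plan is a halving step that stays within low-rank matrices and does not depend on the degree.

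The bound for column orders uses two ideas from graph theory.
Dujmovi\'c, Joret and Wood~\cite{DJW}, building on the analysis of First-Fit for interval graphs~\cite{NS,PRV}, bounded the number of First-Fit colors by a linear function of the pathwidth.
Razgon~\cite{R} related pathwidth to the matchings that cross a vertex ordering.
We prove the variant of his relation that we need.

\subsection{Preliminaries}\label{sec:prelim}

We write $X=(x_{i,p})$ for an $n\times m$ matrix of variables over a field $K$.
A position $(i,p)$ is a \emph{cell}, and a row or a column is a \emph{line}.
Logarithms are in base two.
The only property of $I_r$ that we use is that its elements vanish on all matrices of rank less than $r$.
Both membership in $I_r$ and computation by a given program survive an extension of the field, so we assume that $K$ is algebraically closed.

A \emph{path decomposition} of a graph is a sequence of vertex sets, called bags, such that every edge lies in some bag and every vertex lies in a nonempty interval of bags.
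The \emph{pathwidth} is the least possible size of a largest bag, minus one.
A \emph{First-Fit coloring} is a proper coloring by positive integers in which a vertex of color $j$ has a neighbor of each color $i<j$.
The following is the only nontrivial result that we use without proof.

\begin{theorem}[\cite{DJW}]\label{thm:ff}
A First-Fit coloring of a graph of pathwidth $p$ uses at most $8(p+1)$ colors.
\end{theorem}

\section{Read-Once Programs on Matrices}\label{sec:model}

\begin{definition}
An roABP of width $w$ reading the distinct cells $c_1,\dots,c_N$ is a product
\[
f=M_1(x_{c_1})\,M_2(x_{c_2})\cdots M_N(x_{c_N})
\]
of matrices of univariate polynomials, each with at most $w$ rows and columns, where $M_1$ has one row and $M_N$ has one column.
\end{definition}

Substituting constants for some variables gives an roABP of width at most $w$ that reads only the remaining cells.

\myparagraph{Coefficient Spaces}
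For a set $S$ of cells, view $f$ as a polynomial in the variables outside $S$, and let $\Co_S(f)$ be the span of its coefficients.
This is a space of polynomials in the variables of $S$.
Its dimension is the rank of the \emph{coefficient matrix} of $f$, whose rows and columns are indexed by the monomials inside and outside $S$.
Equivalently, it is the least $k$ such that $f=\sum_{a=1}^k g_ah_a$, where each $g_a$ uses only variables in $S$ and each $h_a$ uses only variables outside $S$.
Cutting the matrix product shows that $\dim\Co_S(f)\le w$ when $S$ is a prefix of the order.

Our lower bounds should be compared with the following simple construction.

\begin{lemma}\label{lem:upper}
In every variable order, an $r\times r$ minor has an roABP of width at most $4^r$.
\end{lemma}

The proofs of all lemmas are in Appendix~\ref{app:proofs}.

\section{Gluing Framework}\label{sec:framework}

In this section we treat arbitrary orders.
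We show that a nonzero polynomial of small width is nonzero at some matrix of small rank, and hence lies outside $I_r$ when $r$ is large.

\myparagraph{Overview}
Suppose that we have found low-rank matrices $P$ and $P'$ such that $f$ is nonzero when the first half of the program reads $P$ and the second half reads $P'$.
The obvious way to combine them is to take each entry from the matrix that supplies it.
Unfortunately, the two halves are arbitrary sets of cells, so the result may have full rank.
For example, the identity matrix takes its diagonal from the all-ones matrix and its other entries from the zero matrix.

We avoid this by describing a low-rank matrix through one vector per line, and making the two descriptions agree on as many lines as possible.
Each line on which they cannot agree doubles a lower bound on the width.
Thus they disagree on at most $\log w$ lines, and each such line adds at most one to the rank.

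\subsection{Primitives}

The first primitive starts the recursion.
It is a standard degeneracy argument from low-rank matrix completion (see, e.g.,~\cite{BBS}).

\begin{lemma}[Completion]\label{lem:base}
Let $q\ge1$. A nonzero polynomial that depends on at most $q^2$ cells is nonzero at some matrix of rank at most $q$.
\end{lemma}

For a set $S$ of cells, let $P\sqcup_S P'$ be the matrix that equals $P$ on $S$ and $P'$ elsewhere.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that $\dim\Co_S(f)\le w$, and that $f(P\sqcup_SP')\ne0$ for two matrices $P,P'$ of rank at most $\rho$.
Then $f$ is nonzero at some matrix of rank at most $\rho+\log w$.
\end{lemma}

\subsection{Analysis}

\begin{theorem}\label{thm:hit}
Let $q\ge1$ and $d\ge0$ be integers.
If $f\ne0$ has an roABP of width $w$ that reads at most $2^dq^2$ cells, then $f$ is nonzero at some matrix of rank at most $q+d\log w$.
\end{theorem}

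\begin{proof}
We use induction on $d$. The case $d=0$ is Lemma~\ref{lem:base}.
For $d\ge1$, let $\rho=q+(d-1)\lfloor\log w\rfloor$; since ranks are integers, we may prove the statement with $\lfloor\log w\rfloor$ in place of $\log w$.
Split the order into a prefix $S$ and a suffix, each with at most $2^{d-1}q^2$ cells.

Substitute constants for $S$ so that $f$ stays nonzero.
By induction, the resulting polynomial is nonzero at a matrix $P'$ of rank at most $\rho$.
Hence substituting $P'$ into $f$ outside $S$ leaves a nonzero polynomial in the variables of $S$.
By induction again, this polynomial is nonzero at a matrix $P$ of rank at most $\rho$.
Thus $f(P\sqcup_SP')\neq0$, and Lemma~\ref{lem:glue} completes the step.
\end{proof}

\begin{theorem}\label{thm:main}
Let $r\ge2$. In every variable order, an roABP that computes a nonzero element of $I_r$ has width at least $2^{r/(2d)}$, where $d=\lceil\log(9nm/r^2)\rceil$.
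In particular, the width is at least $2^{r/12}$ when $n=m=2r$.
\end{theorem}

\begin{proof}
Let $q=\lfloor r/2\rfloor\ge r/3$, so that $2^dq^2\ge nm$.
The polynomial vanishes on all matrices of rank less than $r$, so Theorem~\ref{thm:hit} gives $r\le r/2+d\log w$.
For $n=m=2r$ we have $d=\lceil\log 36\rceil=6$.
\end{proof}

Choosing $q=1$ instead gives a generator.

\begin{corollary}\label{cor:gen}
Place $N$ variables in distinct cells of a matrix with $n=m=\lceil\sqrt N\rceil$, and let $\rho=1+\lceil\log N\rceil\lceil\log w\rceil$.
Let $Y$ and $Z$ be $n\times\rho$ and $\rho\times n$ matrices of new variables.
Then $f(YZ)\ne0$ for every nonzero $f$ that has an roABP of width $w$ in some order.
\end{corollary}

\begin{proof}
Every matrix of rank at most $\rho$ is a value of $YZ$, so Theorem~\ref{thm:hit} applies.
\end{proof}

For comparison, the outputs of a degree-two map in $s$ variables lie in a space of dimension $\binom{s+2}2$.
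If this is less than $N$, the map is annihilated by a nonzero linear form, which has width two.
Thus $s=\Omega(\sqrt N)$ is necessary.

\subsection{Extensions}

\myparagraph{Tree-Shaped Programs}
Say that $f$ has a \emph{tree network} of width $w$ if its cells are the leaves of a tree of maximum degree three, and $\dim\Co_S(f)\le w$ whenever $S$ is the set of leaves on one side of an edge.
Substituting constants for some variables and deleting their leaves preserves this property.
If there are at least two leaves, some edge has at most two thirds of them on each side.
Cutting at such an edge proves Theorem~\ref{thm:hit} for tree networks, with $(3/2)^d$ in place of $2^d$.
Hence Theorem~\ref{thm:main} holds for them with $d=\lceil\log_{3/2}(9nm/r^2)\rceil$ and the corresponding constant for $n=m=2r$.

\myparagraph{Pfaffian Ideals}
Both primitives also adapt to alternating matrices, whose variables are the entries above the diagonal.

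\begin{theorem}\label{thm:pf}
Let $r\geq 2$, and let $f\neq0$ lie in the ideal generated by the Pfaffians of the principal $2r\times2r$ submatrices of a generic alternating $n\times n$ matrix.
Every roABP for $f$ has width at least $2^{r/(2d)}$, where $d=\lceil\log(9n^2/r^2)\rceil$.
\end{theorem}

We give the necessary changes in Appendix~\ref{app:framework}.

\section{Column Orders}\label{sec:column}

The recursion of Section~\ref{sec:framework} loses a factor equal to its depth, so it gives little when $n$ or $m$ is huge compared with $r$.
We now remove this loss for programs that read one column after another.
Number the columns in the order in which they are read, and write $\Co_t(f)$ for the coefficient space of the first $t$ columns.
The only assumption we need is that $\dim\Co_t(f)\le w$ for all $t$.

\myparagraph{Overview}
In a column order, row operations do not change the dimensions of the coefficient spaces.
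We use them to replace $f$ by a polynomial that, like the determinant, is unchanged when a row is added to a later row.
For this to hold, each variable in the leading monomial needs a partner in every earlier row, in some column to its right.
Joining variables to their partners gives a graph in which the row index is a First-Fit coloring.
We then show that $k$ disjoint edges across one column boundary produce $2^k$ independent coefficients at that boundary.

\myparagraph{Normal Form}
The \emph{row degree} of a monomial is the vector in $\mathbb N^n$ whose $i$-th coordinate is its total degree in row $i$.
The next lemma passes to a highest weight vector.
It is a one-sided version of the degeneration used in~\cite{AF}, and acting only on rows is what preserves the width.

\begin{lemma}\label{lem:normal}
Let $0\neq f\in I_r$ satisfy $\dim\Co_t(f)\le w$ for all $t$. There is a polynomial $h\ne0$ such that
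\begin{enumerate}
\item all monomials of $h$ have the same row degree, and each uses a row of index at least $r$;
\item $h(uX)=h(X)$ for every lower unitriangular matrix $u$;
\item $\dim\Co_t(h)\le w$ for all $t$.
\end{enumerate}
\end{lemma}

\myparagraph{Exposed Cells}
Order the variables by $x_{j,p}>x_{i,q}$ if $p<q$, or if $p=q$ and $j>i$.
Let $M$ be the lexicographically largest monomial of $h$, and let $V$ be the set of cells whose variables divide $M$.

\begin{definition}
A cell $(j,p)\in V$ is \emph{exposed to row $i$ at time $t$} if $i<j$, $p\le t$, and $V$ contains no cell $(i,q)$ with $p<q\le t$.
\end{definition}

\begin{lemma}\label{lem:exposed}
\leavevmode
\begin{enumerate}
\item No cell is exposed to any row at time $m$.
\item Suppose that $v_1,\dots,v_k$ are distinct cells, $i_1,\dots,i_k$ are distinct rows, and each $v_s$ is exposed to row $i_s$ at time $t$. Then $\dim\Co_t(h)\ge2^k$.
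\end{enumerate}
\end{lemma}

The last ingredient converts a bound on crossing matchings into a path decomposition.

\begin{lemma}\label{lem:pw}
Let the vertices of a graph be partitioned into independent sets $V_1,\dots,V_m$.
Suppose that, for each $t$, every matching between $V_1\cup\dots\cup V_t$ and the remaining vertices has at most $\nu$ edges.
Then the pathwidth is at most $2\nu$.
\end{lemma}

\begin{theorem}\label{thm:column}
If $0\ne f\in I_r$, then $\dim\Co_t(f)\ge2^{(r-8)/16}$ for some $t$.
Hence an roABP for $f$ that reads the matrix column by column, or row by row, has width at least $2^{(r-8)/16}$.
\end{theorem}

\begin{proof}
Let $w=\max_t\dim\Co_t(f)$, and take $h$ and $V$ as above.
By the first part of Lemma~\ref{lem:exposed}, for each $(j,p)\in V$ and each $i<j$ there is a cell $(i,q)\in V$ with $q>p$.
Join $(j,p)$ to the one with the smallest $q$, and call the resulting graph $G$.
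Coloring each cell by its row is a First-Fit coloring of $G$.
It uses at least $r$ colors, because $M$ uses a row of index at least $r$.

Each column is an independent set of $G$.
Consider an edge from $(j,p)$ to $(i,q)$ with $p\le t<q$.
Then $(j,p)$ is exposed to row $i$ at time $t$, and $(i,q)$ is the first cell of $V$ in row $i$ after column $t$.
Consequently, the right endpoints of a matching of such edges lie in distinct rows.
By the second part of Lemma~\ref{lem:exposed}, the matching has at most $\log w$ edges.

Lemma~\ref{lem:pw} and Theorem~\ref{thm:ff} now give $r\le8(2\log w+1)$.
The statement for rows follows by transposing $X$.
\end{proof}

\begin{corollary}
Suppose that an oblivious program makes $k$ passes over the matrix, each reading it column by column in the same order of columns.
If it computes a nonzero element of $I_r$, then its width $w$ satisfies $w^{2k-1}\ge2^{(r-8)/16}$.
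\end{corollary}

\begin{proof}
Cut the matrix product between consecutive passes and after column $t$ of each pass.
Summing over the indices at these $2k-1$ cuts shows that $\dim\Co_t(f)\le w^{2k-1}$.
\end{proof}

\section{Conclusion}

We have shown that the minimum roABP width of a nonzero element of $I_r$ is $2^{\Theta(r)}$ in two settings: in every order when $n,m=O(r)$, and in column orders for matrices of any size.

We do not determine the width when the order is arbitrary and $nm$ is much larger than $r^2$.
There our exponent falls short of the upper bound by a factor of $O(\log(nm/r^2))$, and it would be interesting to know whether this loss is necessary.
Another natural problem is to handle programs that read each variable twice in unrelated orders, where there may be no balanced cut with a small coefficient space.

\appendix
\section{Deferred Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
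The states are the pairs $(R,C)$, where $R$ is a set of rows and $C$ is a set of columns of the minor.
The program starts with both sets empty and ends with both sets full.
At cell $(i,p)$ it may keep its state, with weight $1$.
If $i\notin R$ and $p\notin C$, it may instead add $i$ to $R$ and $p$ to $C$, with weight $(-1)^{a+b}x_{i,p}$, where $a=|\{i'\in R:i'>i\}|$ and $b=|\{p'\in C:p'>p\}|$.
Paths through the program correspond to permutations.
An earlier chosen cell $(i',p')$ forms an inversion with $(i,p)$ if and only if exactly one of $i'>i$ and $p'>p$ holds, so each path has the correct sign.
\end{proof}

\subsection{Framework Analysis}\label{app:framework}

A \emph{labeling} $z$ of dimension $\rho$ assigns a vector $z_L\in K^\rho$ to each line $L$.
Let $P(z)$ be the matrix whose entry in row $L$ and column $L'$ is $\langle z_L,z_{L'}\rangle$.
The matrices $P(z)$ are exactly those of rank at most $\rho$.

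\begin{proof}[Proof of Lemma~\ref{lem:base}]
View the cells on which the polynomial depends as the edges of a bipartite graph on the lines.
A bipartite graph of minimum degree at least $q+1$ has at least $(q+1)^2$ edges.
Hence every nonempty subgraph of our graph has a vertex of degree at most $q$, and we can order the lines so that each has at most $q$ earlier neighbors.

Give each line a vector $z_L$ of $q$ independent indeterminates.
Fix a line $L$, and let $F$ be the field generated over $K$ by the coordinates of the earlier vectors.
The vectors of the earlier neighbors $L'$ of $L$ are linearly independent over $F$, as there are at most $q$ of them.
Thus the entries $\langle z_L,z_{L'}\rangle$ are independent linear forms in $z_L$, and so they are algebraically independent over $F$.
The field $F$ contains all entries that join two earlier lines.
By induction, the entries of $P(z)$ in all our cells are algebraically independent over $K$.
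The polynomial therefore stays nonzero after substituting $P(z)$, and since $K$ is infinite it is nonzero for some labeling over $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Write $f=\sum_{a=1}^wg_ah_a$, with $g_a$ in the variables of $S$ and $h_a$ in the others.
For labelings $z,z'$ of dimension $\rho$, define
\[
\Phi(z,z')=f\bigl(P(z)\sqcup_SP(z')\bigr)=\sum_{a=1}^wg_a(P(z))\,h_a(P(z')).
\]
For a set $T$ of lines, let $\Lambda_T$ be the linear space of pairs $(z,z')$ that agree on every line outside $T$.
By assumption $\Phi$ is not identically zero, so there is an inclusion-minimal $T$ such that $\Phi$ is not identically zero on $\Lambda_T$.

We first show that $2^{|T|}\le w$.
For $(z,z')\in\Lambda_T$ and $A\subseteq T$, let $z^A$ be the labeling that equals $z'$ on $A$ and $z$ elsewhere.
The map $(z,z')\mapsto(z^A,z^{T\setminus A})$ exchanges the two labels of each line in $A$, so it is a linear bijection of $\Lambda_T$.
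Hence $\Phi(z^A,z^{T\setminus A})$ is a nonzero polynomial on $\Lambda_T$ for each $A$.
Since $K$ is infinite, we can fix $(z,z')\in\Lambda_T$ at which all these polynomials are nonzero.

If $B\subseteq T$ and $B\ne T\setminus A$, then $z^A$ and $z^B$ agree outside the proper subset $A\triangle B$ of $T$.
By minimality, $\Phi(z^A,z^B)=0$.
Thus the matrix $\bigl(\Phi(z^A,z^B)\bigr)_{A,B\subseteq T}$ has exactly one nonzero entry in each row and column, and its rank is $2^{|T|}$.
The formula for $\Phi$ shows that its rank is at most $w$.

Finally, let $H=P(z)\sqcup_SP(z')$.
Taking $A=\emptyset$ gives $f(H)\ne0$.
The matrices $P(z)$ and $P(z')$ agree in each cell whose row and column are both outside $T$.
So $H-P(z)$ is supported on $|T|$ lines, and $H$ has rank at most $\rho+|T|\le\rho+\log w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
A line is now an index $i\in\{1,\dots,n\}$, standing for both row $i$ and column $i$.
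Label the lines by vectors in $K^{2\rho}$ and let $P(z)_{i,j}=\omega(z_i,z_j)$, where $\omega$ is a nondegenerate alternating form.
These are exactly the alternating matrices of rank at most $2\rho$.

A graph with at most $q^2$ edges has no subgraph of minimum degree greater than $2q$.
Its vertices can therefore be ordered so that each has at most $2q$ earlier neighbors.
As $\omega$ is nondegenerate, the proof of Lemma~\ref{lem:base} gives a nonzero value at rank at most $2q$.
In the proof of Lemma~\ref{lem:glue}, the bound $2^{|T|}\le w$ is unchanged, and each line of $T$ adds at most two to the rank.
Thus both lemmas, and hence Theorem~\ref{thm:hit}, hold with the rank replaced by half the rank.
Since $f$ vanishes on alternating matrices of rank less than $2r$, the calculation in Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Column Orders}

We write $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of $\mathbb Z^n$.

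\begin{proof}[Proof of Lemma~\ref{lem:normal}]
For an invertible $n\times n$ matrix $A$, let $f_A(X)=f(AX)$.
This polynomial vanishes on matrices of rank less than $r$.
Moreover $\dim\Co_t(f_A)=\dim\Co_t(f)$, since $A$ acts invertibly on each column separately.
Only finitely many row degrees occur among the monomials of all the $f_A$.
Let $\lambda$ be the lexicographically largest, fix $A$ for which it occurs, and let $h$ be the part of $f_A$ of row degree $\lambda$.

\emph{Rows used.}
Setting rows $r,\dots,n$ to zero makes $f_A$ vanish identically.
So every monomial of $f_A$, and hence of $h$, uses one of these rows.

\emph{Invariance.}
Let $u$ add $\tau$ times row $i$ to row $j$, where $i<j$.
Write $h(uX)=\sum_{e\ge0}\tau^eh_e$, so that $h_e$ has row degree $\lambda+e(\varepsilon_i-\varepsilon_j)$.
For $e\ge1$ this row degree is lexicographically larger than $\lambda$.
Hence the part of $f_A(uX)=f_{Au}(X)$ of this row degree vanishes for all $\tau\in K$.
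Its coefficient of $\tau^e$ is $h_e$, so $h_e=0$.
Thus $h(uX)=h(X)$, and such matrices $u$ generate the lower unitriangular group.

\emph{Width.}
Choose $\theta\in\mathbb Z^n$ so that $\lambda$ is the unique maximizer of $\langle\theta,\cdot\rangle$ among the row degrees of $f_A$.
Then
\[
s^{\langle\theta,\lambda\rangle}\,f_A\bigl(\operatorname{diag}(s^{-\theta_1},\dots,s^{-\theta_n})X\bigr)
\]
is a polynomial in $s$ whose value at $s=0$ is $h$.
For each $t$, the $(w+1)\times(w+1)$ minors of its coefficient matrix vanish for every $s\ne0$.
They therefore vanish at $s=0$ as well.
\end{proof}

Both parts of Lemma~\ref{lem:exposed} come from one calculation.
Factor $M=M_{\le t}M_{>t}$ according to the columns, and let $g\in\Co_t(h)$ be the coefficient of $M_{>t}$ in $h$.
The largest monomial of $g$ is $M_{\le t}$, and all monomials of $g$ have the same row degree $\mu$.

\begin{lemma}\label{lem:exchange}
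Let $(j_s,p_s)$, for $s=1,\dots,k$, be distinct cells exposed at time $t$ to distinct rows $i_s$.
Let $e_s\geq1$ be the exponent of $x_{j_s,p_s}$ in $M$.
Apply to $g$ the simultaneous substitution
\[
x_{j,q}\ \longmapsto\ x_{j,q}+\sum_{s:\,j_s=j}\tau_s\,x_{i_s,q}\qquad\text{for all } j,q.
\]
The coefficient of $\prod_s\tau_s^{e_s}$ in the result is a nonzero polynomial of row degree $\mu+\sum_se_s(\varepsilon_{i_s}-\varepsilon_{j_s})$.
\end{lemma}

\begin{proof}
The row degree is immediate. We show that the coefficient contains the monomial
\[
M^*=M_{\le t}\prod_s\bigl(x_{i_s,p_s}/x_{j_s,p_s}\bigr)^{e_s}.
\]
By exposure, and because the rows $i_s$ are distinct, $M^*$ has no variable in row $i_s$ to the right of column $p_s$.

Suppose that a monomial $M'$ of $g$ contributes to $M^*\prod_s\tau_s^{e_s}$, by replacing $c_{s,q}$ of its factors $x_{j_s,q}$ with $\tau_sx_{i_s,q}$.
Then $\sum_qc_{s,q}=e_s$, we have $c_{s,q}=0$ for $q>p_s$, and
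\[
\frac{M'}{M_{\le t}}=\prod_s\Biggl[\Bigl(\frac{x_{i_s,p_s}}{x_{j_s,p_s}}\Bigr)^{e_s}\prod_{q\le p_s}\Bigl(\frac{x_{j_s,q}}{x_{i_s,q}}\Bigr)^{c_{s,q}}\Biggr].
\]
If $c_{s,p_s}=e_s$ for all $s$, then $M'=M_{\le t}$ and all copies of each $x_{j_s,p_s}$ are replaced.
There is exactly one way to do this, so the contribution is the nonzero coefficient of $M_{\le t}$ in $g$.

Otherwise, let $q^*$ be the smallest column such that $c_{s,q^*}>0$ for some $s$ with $p_s>q^*$.
Every $s$ with $p_s\le q^*$ has $c_{s,p_s}=e_s$, so its bracket equals $1$.
Hence $M'/M_{\le t}$ involves no column before $q^*$, and its part in column $q^*$ is
\[
\prod_{s:\,p_s>q^*}\bigl(x_{j_s,q^*}/x_{i_s,q^*}\bigr)^{c_{s,q^*}}.
\]
Let $j$ be the largest $j_s$ that occurs here with $c_{s,q^*}>0$.
Since $i_s<j_s$ for all $s$, the variable $x_{j,q^*}$ has positive exponent and is the largest variable in $M'/M_{\le t}$.
Thus $M'>M_{\le t}$, which is impossible for a monomial of $g$.
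\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exposed}]
For any values of the $\tau_s$, the substitution in Lemma~\ref{lem:exchange} is given by a lower unitriangular matrix.

\emph{Part 1.}
For $t=m$ we have $g=h$, which the substitution leaves unchanged.
An exposed cell would contradict Lemma~\ref{lem:exchange} with $k=1$.

\emph{Part 2.}
For lower unitriangular $u$, invariance gives
$h(uX_{\le t},X_{>t})=h(X_{\le t},u^{-1}X_{>t})$.
Comparing the coefficients of $M_{>t}$ shows that $g(uX_{\le t})\in\Co_t(h)$.
Since $K$ is infinite, interpolation shows that the coefficient of each monomial in the $\tau_s$ also lies in $\Co_t(h)$.
Write $v_s=(j_s,p_s)$.
Applying Lemma~\ref{lem:exchange} to each subset $B\subseteq\{1,\dots,k\}$ gives a nonzero element of $\Co_t(h)$ of row degree
\[
\mu+\sum_{s\in B}e_s(\varepsilon_{i_s}-\varepsilon_{j_s}).
\]
For $B\ne B'$, choose $s\in B\triangle B'$ with $i_s$ smallest.
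Every other $s'\in B\triangle B'$ has $j_{s'}>i_{s'}>i_s$, so the two row degrees differ by $e_s$ in coordinate $i_s$.
The $2^k$ elements thus have distinct row degrees, and so they are linearly independent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pw}]
Let $B_t$ be the bipartite graph of edges between $V_{\le t}$ and $V_{>t}$.
By K\H{o}nig's theorem, a minimum vertex cover of $B_t$ has at most $\nu$ vertices.
We choose minimum covers $C_0=\emptyset,C_1,\dots,C_m$ so that
\begin{equation}\label{eq:mono}
C_{t+1}\cap V_{\le t}\subseteq C_t\qquad\text{and}\qquad C_t\cap V_{>t+1}\subseteq C_{t+1}.
\end{equation}
Given $C_t$, take any minimum cover $C$ of $B_{t+1}$.
With $L=V_{\le t}$ and $R=V_{>t+1}$, put
\begin{align*}
C'&=(C_t\cap C\cap L)\cup(C\cap V_{t+1})\cup\bigl((C_t\cup C)\cap R\bigr),\\
C''&=\bigl((C_t\cup C)\cap L\bigr)\cup(C_t\cap V_{t+1})\cup(C_t\cap C\cap R).
\end{align*}
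An edge between $L$ and $R$ is covered by both $C_t$ and $C$, and hence by both $C'$ and $C''$.
The remaining edges of $B_{t+1}$ are covered by $C\setminus L\subseteq C'$, and those of $B_t$ by $C_t\setminus R\subseteq C''$.
So $C'$ covers $B_{t+1}$ and $C''$ covers $B_t$.
Since $|C'|+|C''|=|C|+|C_t|$, the cover $C'$ is minimum, and we set $C_{t+1}=C'$.

We list the bags in groups $t=1,\dots,m$.
Group $t$ consists of the bag $C_{t-1}\cup C_t$, followed by one bag $C_{t-1}\cup C_t\cup\{v\}$ for each $v\in V_t$.
Every bag has at most $2\nu+1$ vertices.

Let $v\in V_p$.
By~\eqref{eq:mono}, the indices $t\ge p$ with $v\in C_t$ form a possibly empty interval starting at $p$, and those with $t<p$ form a possibly empty interval ending at $p-1$.
So either $v$ lies in a single bag, or it lies in exactly the bags of an interval of groups containing group $p$.

Finally, consider an edge $uv$ with $u\in V_p$, $v\in V_q$ and $p<q$.
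Each $C_t$ with $p\le t<q$ contains $u$ or $v$.
If $u\notin C_p$, then $v\in C_p$, and the bag created for $u$ contains the edge.
If $u\in C_{q-1}$, the bag created for $v$ contains it.
In the remaining case there is a $t$ with $p<t<q$, $u\in C_{t-1}$ and $u\notin C_t$.
Then $v\in C_t$, and the bags of group $t$ contain the edge.
\end{proof}

\end{document}
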